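\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The singular set in the $\sigma_k$-Loewner-Nirenberg problem]{Sharp partial regularity for planar Monge-Amp\`ere equations and the axisymmetric $\sigma_k$-Loewner-Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35J96, 53C18; Secondary 35B65, 35D40, 35R35}

\begin{abstract}
We prove that for all $2\leq k\leq n$, the viscosity solution to the $\sigma_k$-Loewner-Nirenberg problem $(\ref{eq_sigmak})-(\ref{eq_blowup})$ on a domain of revolution in $\R^n$ is smooth outside a closed set of Hausdorff dimension at most $n-1$. This bound is sharp. For $k=2$ it holds on every manifold of cohomogeneity two. The main step is to show that a Lipschitz viscosity solution to the planar Monge-Amp\`ere type equation $(\ref{eq_MA})$, with arbitrary smooth coefficients and positive right hand side, is smooth outside a closed set of dimension at most one.
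\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a Riemannian manifold of dimension $n\geq 3$, with Schouten tensor
\begin{align*}
A_g=\frac{1}{n-2}\Big(Ric_g-\frac{R_g}{2(n-1)}g\Big).
\end{align*}
The problem of Loewner and Nirenberg \cite{LoN} asks for a complete conformal metric of constant negative scalar curvature. It has two well known fully nonlinear versions. In the first, one prescribes an elementary symmetric function of the Ricci tensor. It was solved in \cite{Guan} and \cite{GSW}, and G. Li \cite{Li} obtained the solution as the limit of a flow. The solution is smooth, because the term $\Delta u\,g$ in the transformation law of the Ricci tensor yields second derivative estimates. In the second version one uses the Schouten tensor. That term is then absent, and solutions can be singular. This paper is concerned with the size of their singular sets.

\begin{defn}
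Let $\sigma_k$ be the $k$-th elementary symmetric function of the eigenvalues, and let $\Gamma_k^+=\{\sigma_1>0,\dots,\sigma_k>0\}$. Write
\begin{align*}
W[u]=-A_{e^{2u}g}=\nabla^2u-du\otimes du+\tfrac12|du|^2g-A_g .
\end{align*}
For a smooth function $\psi>0$, we call a continuous function $u$ a viscosity solution to
\begin{align}\label{eq_sigmak}
\sigma_k(g^{-1}W[u])=\psi e^{2ku},\qquad g^{-1}W[u]\in\Gamma_k^+,
\end{align}
if two conditions hold. Where a $C^2$ function $\varphi$ touches $u$ from above, $g^{-1}W[\varphi]\in\Gamma_k^+$ and $\sigma_k\geq\psi e^{2ku}$. Where it touches $u$ from below, either $g^{-1}W[\varphi]\notin\Gamma_k^+$ or $\sigma_k\leq\psi e^{2ku}$. The singular set $\Sigma(u)$ is the complement of the largest open set on which $u$ is $C^\infty$.
\end{defn}

The {\it $\sigma_k$-Loewner-Nirenberg problem} on a smooth bounded domain $\Omega\subset\R^n$ consists of $(\ref{eq_sigmak})$, with $\psi$ constant, and the condition
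\begin{align}\label{eq_blowup}
u(x)\to+\infty\quad\text{as }x\to\partial\Omega.
\end{align}
Gonz\'alez, Li and Nguyen \cite{GLN} proved that it has a unique viscosity solution, which is locally Lipschitz. For manifolds with boundary, see \cite{DN1}\cite{DN2}\cite{FG}. Let $k\geq2$. Li and Nguyen \cite{LN} showed that on an annulus $\{a<|x|<b\}$ the singular set is the sphere $\{|x|=\sqrt{ab}\}$. Li, Nguyen and Xiong \cite{LNX} proved that the solution is always smooth near $\partial\Omega$, and is never $C^1$ if $\partial\Omega$ is disconnected. J. Wu \cite{Wu} proved that $\Sigma(u)$ has Lebesgue measure zero when $k>n/2$. Convex domains are studied in \cite{WuW}. Duncan and Nguyen \cite{DN3} derived the equation satisfied along $\Sigma(u)$, assuming that it is a smooth hypersurface.

These results suggest that $\Sigma(u)$ is never larger than a hypersurface. Beyond the radial case, where the equation is an ODE, we know of no class of singular solutions for which this has been shown. We prove it for all domains of revolution. Throughout, $\dim$ denotes Hausdorff dimension.

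\begin{thm}\label{thm_main}
Assume $n\geq3$ and $2\leq k\leq n$. Let $\Omega\subset\R^n$ be a smooth bounded domain which is invariant under the rotations about an axis, and let $u$ be the viscosity solution to $(\ref{eq_sigmak})-(\ref{eq_blowup})$. Then
\begin{align*}
\dim\Sigma(u)\leq n-1 .
\end{align*}
The same bound holds for every rotationally invariant, locally Lipschitz viscosity solution to $(\ref{eq_sigmak})$ on an invariant open subset of $\R^n$, with $\psi$ invariant.
\end{thm}

The annulus shows that the bound is attained for every $n$ and $k$. We derive it from a general theorem on the equation
\begin{align}\label{eq_MA}
\det\big(D^2u+A(x,u,Du)\big)=B(x,u,Du),\qquad D^2u+A(x,u,Du)>0,
\end{align}
in the plane, where $A$ takes values in the symmetric $2\times2$ matrices. Viscosity solutions are defined as above, with the positive definite cone in place of $\Gamma_k^+$.

\begin{thm}\label{thm_plane}
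Assume $A$ and $B$ are smooth and $B>0$. Then every locally Lipschitz viscosity solution $u$ to $(\ref{eq_MA})$ on an open subset of $\R^2$ satisfies $\dim\Sigma(u)\leq1$.
\end{thm}

This is also sharp. Full regularity for $(\ref{eq_MA})$ requires a structure condition on $A$, as is known from the work of Lewy and Heinz (see \cite{Schulz}) and of Ma, Trudinger and Wang \cite{MTW}. The equations coming from $(\ref{eq_sigmak})$ violate that condition, and Theorem \ref{thm_plane} needs none. Partial regularity has been much studied for optimal transport potentials, see \cite{Figalli}\cite{DF}\cite{CLLLW}. Those are weak solutions of a different kind, which need not be viscosity supersolutions.

For $k=2$, conformal flatness plays no role. For instance, the next statement covers every three-manifold with a nontrivial isometric circle action.

\begin{cor}\label{cor_cohom}
Assume a compact Lie group acts isometrically on a connected manifold $(M^n,g)$, with principal orbits of codimension two. Let $k=2$, let $\psi$ be invariant, and let $u$ be an invariant, locally Lipschitz viscosity solution to $(\ref{eq_sigmak})$. Then $\dim\Sigma(u)\leq n-1$.
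\end{cor}
\begin{proof}
The non-principal orbits form a closed set of dimension at most $n-1$. Its complement is a Riemannian submersion over a surface. For an invariant function $\varphi$, split $W[\varphi]$ in an orthonormal frame into its horizontal, mixed and vertical blocks $W_H$, $W_{HV}$ and $W_V$. The last two depend only on the $1$-jet of $\varphi$, and $W_H$ is the Hessian on the surface plus first order terms. With $m=\tr W_V$,
\begin{align*}
\sigma_2(W)=\det(W_H+mI)-\tfrac12m^2-\tfrac12|W_V|^2-|W_{HV}|^2 .
\end{align*}
If $W\in\Gamma_2^+$, then $\sigma_1(W)I-W>0$, and so $W_H+mI>0$. Conversely, if $W_H+mI>0$ and $\sigma_2(W)>0$, then adding $tI$ to $W_H$ keeps $\sigma_2$ positive for all $t\geq0$, and so $W\in\Gamma_2^+$. Thus $u$ descends to a viscosity solution of an equation of the form $(\ref{eq_MA})$, and Theorem \ref{thm_plane} applies.
\end{proof}

We now describe the proof. The points where $u$ is not differentiable are easy to control. The difficulty is that singularities may accumulate at points of differentiability. Near such a point, a partial Legendre transform turns $(\ref{eq_MA})$ into a free boundary problem, with model
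\begin{align*}
\min\{\Delta v-\tfrac12p^2,\ v_{pp}\}=0,\qquad v=v(s,p).
\end{align*}
The singular set is the image of the zero set of $h=v_{pp}$. In the model $\Delta h=1$ where $h>0$. However, $\nabla h$ need not vanish on the free boundary, so the theory of the obstacle problem does not apply. Our main estimate is the local bound
\begin{align}\label{eq_keyintro}
\int_{\{h>0\}}\kappa^2|\nabla h|<\infty,
\end{align}
where $\kappa$ is the curvature of the level curves of $h$. It forces the free boundary to be flat from one side at most points. For $k\geq3$, the reduced equation also degenerates where the rotational eigenvalue of $W[u]$ vanishes. We treat those points by a separate slicing argument.

The transforms we use go back to Lewy and Heinz. The estimate $(\ref{eq_keyintro})$ is modeled on Caffarelli's measure estimate for the obstacle problem \cite{Caf}, and on the level set form of Kato's inequality used by Sternberg and Zumbrun \cite{SZ}. The model is a degenerate case of the two-operator Bellman equation of \cite{BE}\cite{CDS}. A different free boundary created by a convexity constraint is studied in \cite{MOR}. Our argument uses the reduction to two variables, and the bound $n-1$ for domains without symmetry remains open.

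In Section \ref{sec_transform} we derive the free boundary problem. In Section \ref{sec_estimates} we approximate it by a penalized equation and establish $(\ref{eq_keyintro})$. Theorem \ref{thm_plane} is proved in Section \ref{sec_dimension}, and Theorem \ref{thm_main} in Section \ref{sec_LN}.

\section{A partial Legendre transform of $(\ref{eq_MA})$}\label{sec_transform}

We will often use the {\it planar $W^{2,r}$ estimate}, see \cite[Chapter 17]{AIM} and \cite[Chapter 12]{GT}. It concerns a uniformly elliptic equation $a^{ij}f_{ij}=F$ in two variables with $a^{ij},F\in L^\infty$, and says that a $W^{2,2}$ solution satisfies interior $W^{2,r}$ estimates for some $r>2$. Applied to difference quotients, it shows that $C^{1,1}$ solutions of smooth uniformly elliptic equations in the plane are smooth.

Let $u$ be as in Theorem \ref{thm_plane}. Functions touching $u$ from above have locally bounded gradients at the contact points, so their Hessians there are locally bounded below. Hence $u$ is locally semiconvex, see \cite{ALL}. The graph $\mathcal G$ of its subdifferential $\partial u$ is therefore a Lipschitz surface in $\R^4$. For $0<\alpha<1$, let
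\begin{align*}
J_\alpha=\Big\{x\ \Big|\ \limsup_{r\to0}\,r^{-\alpha}\diam\partial u(B_r(x))=\infty\Big\}.
\end{align*}
This set contains all points where $u$ is not differentiable.

\begin{lem}\label{lem_Jalpha}
We have $\dim J_\alpha\leq1+\alpha$.
\end{lem}
\begin{proof}
After adding a quadratic function we may assume $u$ is convex. The Poincar\'e inequality and the interior gradient estimate for convex functions give $\diam\partial u(B_r(x))\leq Cr^{-1}|D^2u|(B_{4r}(x))$. The set where the Radon measure $|D^2u|$ has infinite upper $(1+\alpha)$-density is $\mathcal H^{1+\alpha}$-null.
\end{proof}

Given $(x^*,p^*)\in\mathcal G$, let $A_*$ and $B_*$ be the values of $A$ and $B$ at $(x^*,u(x^*),p^*)$. We {\it normalize} $u$ at this point by setting
\begin{align*}
U(x)=B_*^{-1/2}\Big(u(x^*+x)-u(x^*)-p^*\cdot x+\tfrac12A_*x\cdot x\Big)+\tfrac12|x|^2 .
\end{align*}
Then $U(0)=0$ and $0\in\partial U(0)$. Moreover, $U$ solves an equation of the form $(\ref{eq_MA})$ whose coefficients, again written $A$ and $B$, satisfy
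\begin{align}\label{eq_normal}
A(0,0,0)=-I,\qquad B(0,0,0)=1 .
\end{align}
Suppose $u$ is differentiable at $x_0$ and $x^*$ is close to $x_0$. Then $D^2U\geq\frac12I$ on a closed disc of fixed radius about $0$. Let $w$ be the Legendre transform of the restriction of $U$ to this disc. It is convex, $Dw$ is $2$-Lipschitz, $w(0)=0$ and $Dw(0)=0$. For $x$ near $0$, we have $q\in\partial U(x)$ if and only if $x=Dw(q)$.

\begin{lem}\label{lem_tangent}
Assume $u$ is differentiable at $x_0$. Then the tangent planes of $\mathcal G$, which exist almost everywhere, have a limit at $(x_0,Du(x_0))$. If the limit is a graph over the $x$-plane, then $x_0\notin\Sigma(u)$.
\end{lem}
\begin{proof}
Normalize at a point $\theta=(x^*,p^*)\in\mathcal G$ near $\theta_0=(x_0,Du(x_0))$. Put
\begin{align*}
\ell(r)=r+\max\{|q|\ |\ q\in\partial U(\bar B_{2r})\},\qquad 0<r\leq r_0 .
\end{align*}
This is small if $r_0$ and $|\theta-\theta_0|$ are small. We claim that
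\begin{align}\label{eq_laplace}
|\Delta w-1|\leq C\ell(r)\quad\text{a.e. in }B_r .
\end{align}
Over $B_{2r}$ we have $|A+I|+|B-1|\leq C\ell(r)$ along the graph of $\partial U$. Hence $D^2U\geq(1-C\ell(r))I$ there. Let $q\in B_r$ be a point where $Dw$ is differentiable, and let $X=D^2w(q)$. Then $0\leq X\leq(1+C\ell(r))I$.

If $X>0$, then $U$ has a second order expansion at $Dw(q)$ with Hessian $X^{-1}$. The equation gives $\det(I+AX)=B\det X$, and hence $\tr X=1+O(\ell(r))$. If $X$ is singular, then $\tr X\leq 1+C\ell(r)$. In this case, for every $t>0$, a paraboloid with gradient $q$ and Hessian $(X+tI)^{-1}$ touches $U$ from below at $Dw(q)$. If $\tr X<1-C\ell(r)$ with $C$ large, then $(X+tI)^{-1}+A$ is positive definite for small $t$, and its determinant tends to infinity as $t\to0$. This contradicts the supersolution property, and $(\ref{eq_laplace})$ follows.

Let $X_r$ be the average of $D^2w$ over $B_r$ with respect to a fixed smooth, compactly supported, nonnegative radial weight, scaled to $B_r$. Let $E(r)$ be the infimum of $r^{-2}\sup_{B_r}|w-P|$ over quadratic polynomials $P$ with $\Delta P=1$. By $(\ref{eq_laplace})$, $w-|q|^2/4$ differs on $B_r$ from a harmonic function by at most $C\ell(r)r^2$. The mean value property and the Taylor expansion of harmonic functions give
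\begin{align}
&\label{eq_drift}|X_r-X_{r'}|\leq C\ell(r)\quad\text{for }r/2\leq r'\leq r,\\
&E(\lambda r)\leq C\lambda E(r)+C\lambda^{-2}\ell(r)\quad\text{for }0<\lambda<1.\nonumber
\end{align}
Since $E\leq C$, iterating the second inequality yields
\begin{align}\label{eq_flat}
E(r)\leq C\big(\ell(r_2)+(r/r_2)^{1/2}\big)\quad\text{for }r\leq r_2\leq r_0 .
\end{align}

Next we show that
\begin{align}\label{eq_block}
|X_{r_1}-X_{r_2}|\leq C\sqrt L\quad\text{if }r_1<r_2\text{ and }L/2<\ell(r_1)\leq\ell(r_2)\leq L .
\end{align}
By $(\ref{eq_drift})$, $X_r$ changes by at most $CL|\log L|$ when $r\leq r_2$ changes by a factor of at most $L^{-4}$. So we may assume $L^{-2}r_1<L^2r_2$, and it suffices to bound the oscillation of $X_r$ for $r\in[L^{-2}r_1,L^2r_2]$. Since $\ell(r_1)>L/2$ and $r_1<L^4$, there are a unit vector $e$ and $t_1\geq L/4$ with $|Dw(t_1e)|\leq2r_1$. By convexity, $0\leq w(te)\leq2r_1t$ for $0\leq t\leq t_1$. Taking the second difference at the points $0$, $re/2$, $re$ and using $(\ref{eq_flat})$, we get
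\begin{align*}
X_re\cdot e\leq C\big(E(r)+r_1/r\big)\leq CL .
\end{align*}
Also $X_r\geq0$ and $\tr X_r=1+O(L)$. Hence $|X_r-e^\perp\otimes e^\perp|\leq C\sqrt L$ on the whole interval, which proves $(\ref{eq_block})$. As $X_r$ is continuous in $r$, summation over $L=2^{-j}\ell(r_0)$ gives
\begin{align}\label{eq_total}
|X_r-X_{r_0}|\leq C\sqrt{\ell(r_0)}\quad\text{for all }r\leq r_0 .
\end{align}

We now indicate the dependence on $\theta$ by a superscript. If $\mathcal G$ has a tangent plane at $\theta$, then $X_r^\theta\to D^2w^\theta(0)$ as $r\to0$. As $\theta\to\theta_0$, we have $w^\theta\to w^{\theta_0}$ uniformly, and so $X^\theta_{r_0}\to X^{\theta_0}_{r_0}$. Therefore $(\ref{eq_total})$ implies
\begin{align*}
\limsup_{\theta\to\theta_0}|D^2w^\theta(0)-X_{r_0}^{\theta_0}|\leq C\sqrt{\ell^{\theta_0}(2r_0)} .
\end{align*}
The right hand side tends to $0$ with $r_0$, so $D^2w^\theta(0)$ converges. The graph of $Dw^\theta$ is the image of $\mathcal G$ under an invertible affine map depending continuously on $\theta$. Hence the tangent planes converge.

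If the limit is a graph over the $x$-plane, then $w^{\theta_0}$ is uniformly convex near $0$. So $u$ is $C^{1,1}$ near $x_0$, the equation is uniformly elliptic there, and $u$ is smooth.
\end{proof}

From now until the end of Section \ref{sec_dimension}, we fix a point $x_0\in\Sigma(u)$ at which $u$ is differentiable, and we normalize there. By Lemma \ref{lem_tangent} and $(\ref{eq_laplace})$, after a rotation $X=D^2w(q)\to\mathrm{diag}(1,0)$ as $q\to0$. Hence
\begin{align*}
z=(s,p)=(x_1,q_2)
\end{align*}
are bi-Lipschitz coordinates on the graph of $\partial U$ near the origin. Define
\begin{align*}
v(z)=w(q)-sq_1,\qquad y=v_p,\qquad h=v_{pp},\qquad \pi(z)=(s,y(z)).
\end{align*}
Then $v\in C^{1,1}$, and $x=\pi(z)$, $q=(-v_s,p)$, $U(x)=py-v$. The Lipschitz map $\pi$ sends each neighborhood of $0$ onto a neighborhood of $0$. Almost everywhere,
\begin{align*}
v_{ss}=-\frac1{X_{11}},\qquad y_s=\frac{X_{12}}{X_{11}},\qquad h=\frac{\det X}{X_{11}}\geq0 .
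\end{align*}
In particular, $\nabla y=(y_s,h)$ tends to $0$ as $z\to0$.

Write $\mathbf j=(z,v,Dv)$ for the $1$-jet of $v$. For $\xi\in\R^2$ let $\tau=(1,\xi_1)$, and set
\begin{align*}
H(\mathbf j,\xi)=-A(\tau,\tau)+\xi_2\,\frac{B+A(\tau,e_2)^2}{1+\xi_2A_{22}},
\end{align*}
where $A$ and $B$ are evaluated at $\big((s,v_p),\,pv_p-v,\,(-v_s,p)\big)$.

\begin{lem}\label{lem_fb}
Almost everywhere near $0$,
\begin{align}\label{eq_fb}
\phi:=v_{ss}+H(\mathbf j,\nabla y)\geq0,\qquad h\geq0,\qquad\phi h=0 .
\end{align}
Moreover, there are arbitrarily small $p^-<0<p^+$ such that $v$ is smooth and $h>0$ near the two points $(0,p^\pm)$.
\end{lem}
\begin{proof}
With $\tau=(1,y_s)$ we have $Xe_1=X_{11}\tau$. If $h>0$, then $D^2U=X^{-1}$ has the matrix $\mathrm{diag}(-v_{ss},1/h)$ in the unimodular basis $\tau,e_2$. The equation reads
\begin{align*}
\big(-v_{ss}+A(\tau,\tau)\big)\big(h^{-1}+A_{22}\big)-A(\tau,e_2)^2=B,
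\end{align*}
which is $\phi=0$. If $h=0$, we use the lower test Hessians $(X+tI)^{-1}$ again. As $t\to0$, their value on $(\tau,\tau)$ tends to $-v_{ss}$, while their eigenvalue on $\tau^\perp$ tends to $+\infty$. The supersolution property forces $-v_{ss}+A(\tau,\tau)\leq0$, which is $\phi\geq0$.

The function $y(0,\cdot)$ is Lipschitz and nondecreasing. It vanishes only at $0$, since $U$ is differentiable at $0$. So it has a positive derivative at some arbitrarily small $p^-<0<p^+$. The fibers of $\pi$ through $(0,p^\pm)$ are single points, and hence $U$ is differentiable at $\pi(0,p^\pm)$. By Lemma \ref{lem_tangent}, $\nabla y$ has an essential limit at $(0,p^\pm)$. This limit is the derivative of $y$ there, so the limit of $h$ is positive. The last statement of Lemma \ref{lem_tangent} completes the proof.
\end{proof}

\section{A priori estimates for the penalized equation}\label{sec_estimates}

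By $(\ref{eq_normal})$, $H(0,\xi)=1+\xi_2+O(|\xi|^2)$. Let $\eta>0$ be a small constant, which will be fixed in Proposition \ref{prop_key}. Let $\vartheta$ be a cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\begin{align*}
R(\mathbf j,\xi)=\big(H(\mathbf j,\xi)-1-\xi_2\big)\,\vartheta(|\xi|/\eta)\,\vartheta(|\mathbf j|/\eta^2).
\end{align*}
Then $R$ is smooth and compactly supported, and
\begin{align}\label{eq_R}
|R_\xi|\leq C_0\eta\leq\tfrac14,\qquad|R_{\xi\xi}|\leq C_0 .
\end{align}
In this section, $C_0$ denotes constants depending only on $A$ and $B$. Constants $C$ may also depend on $v$, $\eta$ and the domains and cut-off functions, but not on the parameter $\eps$ below. On a small disc $D=B_\rho$ we have $|\mathbf j|\leq\eta^2$ and $|\nabla y|\leq\eta$, so that $\phi=\Delta v+1+R(\mathbf j,\nabla y)$.

Let $\beta$ be smooth and convex, with $\beta(t)=0$ for $t\geq0$ and $\beta(t)=-t-1$ for $t\leq-2$. For $0<\eps<\eta$ we consider
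\begin{align}\label{eq_pen}
\Delta v^\eps+1+R(\mathbf j^\eps,\nabla y^\eps)=\beta(h^\eps/\eps)\ \text{ in }D,\qquad v^\eps=v\ \text{ on }\partial D,
\end{align}
where $\mathbf j^\eps=(z,v^\eps,Dv^\eps)$, $y^\eps=v^\eps_p$ and $h^\eps=v^\eps_{pp}$. We write $\phi^\eps=\beta(h^\eps/\eps)$.

\begin{lem}\label{lem_conv}
If $\rho$ is small, then $(\ref{eq_pen})$ has a solution $v^\eps\in C(\bar D)\cap C^\infty(D)$, and $0\leq v^\eps-v\leq C\eps$. On any open set where $v$ is smooth and $h>0$, we have $v^\eps\to v$ in $C^\infty_{loc}$.
\end{lem}
\begin{proof}
For fixed $\eps$ the equation is uniformly elliptic. Hence it can be written as
\begin{align*}
\Delta v^\eps=F\big(\mathbf j^\eps,(v^\eps_{ss}-v^\eps_{pp},2v^\eps_{sp})\big),
\end{align*}
where $F$ is continuous, $F(\cdot,0)$ is bounded, and $F$ is a uniform strict contraction in its last argument. For $f\in W^{2,2}\cap W^{1,2}_0(D)$ we have $\|(f_{ss}-f_{pp},2f_{sp})\|_2\leq\|\Delta f\|_2$. So, with $\mathbf j^\eps$ frozen, the contraction principle gives a unique solution, with a uniform $W^{2,2}$ bound. Schauder's fixed point theorem in $W^{1,2}$ then gives a solution $v^\eps\in W^{2,2}(D)$. It is smooth in $D$ by the planar $W^{2,r}$ estimate, applied first to $v^\eps$ and then to its difference quotients.

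Let $f=v^\eps-v$. Almost everywhere, $\mathcal Lf=\phi^\eps-\phi$, where $\mathcal L$ is a linear operator with principal part close to $\Delta$ and with bounded coefficients, uniformly in $\eps$. For small $\rho$, the function $\varphi=2\rho^2-|z|^2$ satisfies $\mathcal L\varphi\leq-1$.

Suppose $m=\max(f/\varphi)>0$. By Bony's maximum principle \cite{Lions}, there are points tending to a maximum point at which $(\ref{eq_fb})$ holds and $D^2(f-m\varphi)\leq o(1)$. At these points $\phi^\eps-\phi\leq-m+o(1)$. Hence $\phi>0$, so that $h=0$ and $h^\eps\leq-2m+o(1)$. Since $\phi^\eps<\phi\leq C$, we get $m\leq C\eps$. Suppose next that $m=\max(-f/\varphi)>0$. The same argument gives points where $\phi^\eps>0$ and $h^\eps\geq2m-o(1)$, which is impossible.

For the last statement we use Savin's small perturbation theorem \cite{Savin}. It applies to a degenerate elliptic operator that is smooth and uniformly elliptic near the $2$-jets of a smooth solution. It gives interior $C^{2,\alpha}$ closeness for any solution that is sufficiently close in $C^0$, with constants depending only on the operator near those jets. Where $v$ is smooth and $h>0$, the penalty term vanishes near the jets of $v$, so these constants do not depend on $\eps$. Schauder estimates finish the proof.
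\end{proof}

By Lemma \ref{lem_fb} we can fix a rectangle $Q=(-s_0,s_0)\times(p^-,p^+)$, with $\bar Q\subset D$, such that $v$ is smooth and $h>0$ near its two closed horizontal sides. For small $\eps$, $h^\eps>0$ in a fixed neighborhood of these sides.

Let $Y=\partial_p+v_p\partial_v+\xi\cdot\partial_{Dv}$, a vector field in the variables $(\mathbf j,\xi)$. Set
\begin{align*}
\mathbf a=R_\xi,\qquad\mathbf b=(YR)_\xi,\qquad S=-Y^2R,\qquad\gamma=-\eps^{-1}\beta'(h^\eps/\eps)\geq0 ,
\end{align*}
where the first three are evaluated at $(\mathbf j^\eps,\nabla y^\eps)$. Differentiating $(\ref{eq_pen})$ once and twice in $p$, we obtain
\begin{align}
&\label{eq_y}\Delta y^\eps+\gamma h^\eps_p+\mathbf a\cdot\nabla h^\eps+YR=0,\\
&\label{eq_h}\Delta h^\eps+\partial_p(\gamma h^\eps_p+\mathbf a\cdot\nabla h^\eps)+\mathbf b\cdot\nabla h^\eps=S .
\end{align}
We write $L=\Delta+\gamma\partial_{pp}+\mathbf a\cdot\nabla\partial_p$. We only use cut-off functions $\chi=\chi_1(s)\chi_2(p)\in C_c^\infty(Q)$, $0\leq\chi\leq1$, with $\chi_2'$ supported so close to $p^\pm$ that
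\begin{align}\label{eq_cutoff}
\gamma=0\quad\text{on the support of }\chi_p .
\end{align}
Every compact subset of $Q$ lies in $\{\chi=1\}$ for such a $\chi$.

\begin{lem}\label{lem_bounds}
On each compact subset of $Q$, for small $\eps$,
\begin{align*}
0\leq\phi^\eps\leq C,\qquad\|y^\eps\|_{W^{2,2}}\leq C,\qquad|h^\eps|\leq3\eta .
\end{align*}
\end{lem}
\begin{proof}
Integrating $(\ref{eq_pen})$ against a test function shows that $\phi^\eps$ is bounded in $L^1_{loc}(D)$. Hence the negative part of $h^\eps$ is $O(\eps)$ in $L^1_{loc}(D)$. Where $h^\eps<-2\eta$, $R$ vanishes and $\beta$ is linear. So $(-h^\eps-2\eta)_+$ is a subsolution for $\partial_{ss}+(1+\eps^{-1})\partial_{pp}$. By the mean value inequality on ellipses of area comparable to $\sqrt\eps$, it is locally $O(\sqrt\eps)$. Thus $h^\eps\geq-3\eta$ on $\bar Q$.

Fix $s_1<s_0$ and $|s'|\leq s_1$. With $\lambda=3\eta(s_0-s_1)^{-2}$ and a large constant $\Lambda$, consider
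\begin{align*}
\Theta=h^\eps+\lambda(s-s')^2-\Lambda\eps p^2,\qquad \eps<1/\Lambda .
\end{align*}
On $\partial Q$ we have $\Theta\geq-\Lambda\eps$. Suppose $\Theta$ has an interior minimum at a point where $h^\eps<-2\eps$. Near this point $\gamma=1/\eps$, and at this point $|\nabla h^\eps|\leq C$, with $C$ independent of $\Lambda$. By $(\ref{eq_h})$, $Lh^\eps\leq C$ there. Then $0\leq L\Theta\leq C-2\Lambda$, which is false for large $\Lambda$. Hence $\Theta\geq-(\Lambda+2)\eps$. Taking $s=s'$, we get $h^\eps\geq-C\eps$ and $\phi^\eps\leq C$ for $|s|\leq s_1$.

It follows that $\Delta v^\eps$ is locally bounded, and so $\nabla y^\eps$ is bounded in $L^2_{loc}(Q)$. Moreover, locally in $Q$,
\begin{align}\label{eq_jet}
|\nabla\mathbf j^\eps|\leq C\quad\text{wherever }(\mathbf j^\eps,\nabla y^\eps)\text{ lies in the support of }R .
\end{align}
For a coordinate direction $e$, the function $V=\partial_ey^\eps$ satisfies
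\begin{align*}
\Delta V+\partial_p\big(\gamma V_p+\mathbf a\cdot\nabla V+R_{\mathbf j}\cdot\partial_e\mathbf j^\eps\big)=0 .
\end{align*}
We multiply by $\chi^2V$ and integrate. By $(\ref{eq_R})$, $(\ref{eq_cutoff})$ and $(\ref{eq_jet})$, this gives $\int\chi^2|\nabla V|^2\leq C$.

Consequently $h^\eps\to h$ in $L^2_{loc}(Q)$, and we recall that $h\leq\eta$. Since $h^\eps$ is harmonic where $h^\eps>2\eta$, the function $(h^\eps-2\eta)_+$ is subharmonic. Therefore it tends to $0$ locally uniformly.
\end{proof}

We come to the main estimate. Two features of $(\ref{eq_h})$ make it uniform in $\eps$. The penalty term has a favorable sign in Kato's inequality for $|\nabla h^\eps|$. The remaining cubic errors are absorbed by a concave decreasing weight in $h^\eps$.

\begin{prop}\label{prop_key}
If $\eta$ is small, then $y\in W^{2,2}_{loc}(Q)$, $h$ is continuous in $Q$, and $v$ is smooth in $\{h>0\}$. For each compact set $Q'\subset Q$,
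\begin{align}\label{eq_key}
\int_{Q'\cap\{h>0,\ \nabla h\neq0\}}\kappa^2|\nabla h|\,dz<\infty,
\end{align}
where $\kappa$ is the curvature of the level curves of $h$.
\end{prop}
\begin{proof}
We omit the superscript $\eps$ until the last paragraph. For $0<\delta<1$, let
\begin{align*}
G=\nabla h,\qquad N=(|G|^2+\delta^2)^{1/2},\qquad\mathbf n=G/N .
\end{align*}
Subscripts on these quantities denote derivatives. We have $\mathbf n_i\cdot G_j=\langle G_i,G_j\rangle$, where $\langle\cdot,\cdot\rangle$ is the positive form with matrix $(I-\mathbf n\otimes\mathbf n)/N$. Also $N|\mathbf n_i|^2\leq\langle G_i,G_i\rangle$. Put
\begin{align*}
\mathcal D=\langle G_s,G_s\rangle+(1+\gamma)\langle G_p,G_p\rangle,\qquad\mathcal E=|\nabla h|^2+\gamma h_p^2 .
\end{align*}
Since $\gamma$ is a function of $h$, we have $\nabla(\gamma h_p)=(\gamma G)_p$. So the gradient of $(\ref{eq_h})$ is
\begin{align*}
\Delta G+(\gamma G)_{pp}+\nabla\partial_p(\mathbf a\cdot G)+\nabla(\mathbf b\cdot G)=\nabla S .
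\end{align*}
We multiply by $\omega\mathbf n$, where $0\leq\omega\in C_c^\infty(Q)$, and integrate. The four terms on the left give
\begin{align*}
\int\omega\,\mathbf n\cdot\Delta G&=\int N\Delta\omega-\omega\big(\langle G_s,G_s\rangle+\langle G_p,G_p\rangle\big),\\
\int\omega\,\mathbf n\cdot(\gamma G)_{pp}&=\int\gamma N\omega_{pp}-\omega\gamma\langle G_p,G_p\rangle-\omega\gamma_{pp}\delta^2/N,\\
\int\omega\,\mathbf n\cdot\nabla\partial_p(\mathbf a\cdot G)&=\int N\dv(\omega_p\mathbf a)-\omega\,\mathbf a^j\langle G_p,G_j\rangle-h_j\,(\omega\mathbf n)_p\cdot\nabla\mathbf a^j,\\
\int\omega\,\mathbf n\cdot\nabla(\mathbf b\cdot G)&=-\int(\mathbf b\cdot G)\dv(\omega\mathbf n).
\end{align*}
As $|\mathbf a|\leq\frac14$ and $|\mathbf b|\leq C$, it follows that
\begin{align}\label{eq_kato}
\frac34\int\omega\mathcal D\leq&\int N\Big[L\omega+C_0|\nabla\mathbf a|\big(|\omega_p|+\omega|\mathbf n_p|\big)+C\big(|\nabla\omega|+\omega|\nabla\mathbf n|\big)\Big]\\
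&+\int\omega|\nabla S|+\delta\int\omega|\gamma_{pp}| .\nonumber
\end{align}
The entries of $D^2y$ are $y_{ss}$, $h_s$ and $h_p$. By $(\ref{eq_R})$, $(\ref{eq_y})$ and $(\ref{eq_jet})$,
\begin{align*}
&|\nabla\mathbf a|\leq C_0\big(|\nabla h|+\gamma|h_p|\big)+C,\qquad|\mathbf a_p|\leq C_0|\nabla h|+C,\\
&|\nabla S|\leq C(1+|D^2y|).
\end{align*}

Now we take
\begin{align*}
\omega=\chi^2f(h),\qquad f(t)=1-K(t+3\eta)^2,
\end{align*}
where $K\geq1$ and $12K\eta\leq1$. For $|t|\leq3\eta$ we have $\frac12\leq f\leq1$, $-1\leq f'\leq0$ and $f''=-2K$. By the convexity of $\beta$, $\gamma_ph_p\leq0$. So $(\ref{eq_h})$ gives
\begin{align*}
Lh=S-(\mathbf b+\mathbf a_p)\cdot\nabla h-\gamma_ph_p\geq-C_0|\nabla h|^2-C .
\end{align*}
Using $(\ref{eq_cutoff})$ and the Cauchy inequality, we find on the support of $\chi$ that
\begin{align*}
L\omega&\leq(C_0-K)\chi^2\mathcal E+C,\\
C_0|\nabla\mathbf a||\omega_p|+C|\nabla\omega|&\leq C_0\chi^2\mathcal E+C,\\
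N\omega\big(C_0|\nabla\mathbf a||\mathbf n_p|+C|\nabla\mathbf n|\big)&\leq\tfrac14\omega\mathcal D+N(C_0\chi^2\mathcal E+C).
\end{align*}
By Lemma \ref{lem_bounds}, $N$ and $|\nabla S|$ are bounded in $L^1_{loc}(Q)$. Hence $(\ref{eq_kato})$ yields
\begin{align*}
\frac12\int\omega\mathcal D+(K-C_1)\int\chi^2N\mathcal E\leq C+\delta\int\omega|\gamma_{pp}|,
\end{align*}
where $C_1$ depends only on $A$ and $B$. We fix $K=C_1+1$, and then $\eta\leq1/(12K)$. Letting $\delta\to0$, we arrive at
\begin{align}\label{eq_uniform}
\int_{\{\nabla h\neq0\}}\chi^2\kappa^2|\nabla h|+\int\chi^2|\nabla h|^3\leq C .
\end{align}

Thus $h^\eps$ is bounded in $W^{1,3}_{loc}(Q)$, and so it converges locally uniformly. Hence $h$ is continuous. Near a point where $h>0$, the map $\pi$ is bi-Lipschitz and $U$ is $C^{1,1}$, so $U$ and $v$ are smooth. Now $(\ref{eq_key})$ follows from $(\ref{eq_uniform})$, Lemma \ref{lem_conv} and Fatou's lemma. The statement on $y$ follows from Lemma \ref{lem_bounds}.
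\end{proof}

\section{Dimension of the singular set of $(\ref{eq_MA})$}\label{sec_dimension}

In this section $\mathbf a$, $\mathbf b$, $R$ and $S$ are evaluated at $\zeta=(\mathbf j,\nabla y)$, formed from $v$ itself. Wherever $\phi$ vanishes on an open set, $v$ is smooth and
\begin{align}\label{eq_h0}
\Delta h+\mathbf a\cdot\nabla h_p=S+O\big(|\nabla h|+|\nabla h|^2\big).
\end{align}
By a {\it contact segment} we mean a maximal vertical segment of positive length in $\{h=0\}\cap Q$. Contact segments are compact. The map $\pi$ sends each of them to one point, at which $U$ is not differentiable.

\begin{lem}\label{lem_phi}
On almost every vertical line, $\phi$ is absolutely continuous and vanishes outside the interiors of the contact segments. Along each contact segment $I$ of such a line, $\zeta$ is an integral curve of $Y$ and $\phi_{pp}=-S$. In particular,
\begin{align}\label{eq_phi}
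|\phi|+|\phi_p|\leq C|I|\sup_I|S|\quad\text{on }I .
\end{align}
Moreover, $y\in W^{2,r}_{loc}(Q)$ for all $r<\infty$, and $\zeta\in C^\alpha_{loc}(Q)$ for all $\alpha<1$.
\end{lem}
\begin{proof}
Since $y\in W^{2,2}_{loc}$, we have
\begin{align}\label{eq_y0}
\phi_p=\Delta y+\mathbf a\cdot\nabla y_p+YR\in L^2_{loc}(Q).
\end{align}
So $\phi$ is absolutely continuous on almost every vertical line. By $(\ref{eq_fb})$ it vanishes on the closure of $\{h>0\}$ in that line.

For almost every pair $p,p'$, the first two derivatives of $y(\cdot,p)-y(\cdot,p')$ vanish almost everywhere on its zero set. By Fubini's theorem, on almost every vertical line, $y_s$ and $y_{ss}$ are constant almost everywhere on each contact segment. Also $\nabla h=0$ almost everywhere on $\{h=0\}$. So $\zeta$ follows $Y$ along $I$, and $\phi_p-YR$ is constant on $I$. This gives $\phi_{pp}=-S$. Since $\phi$ vanishes at the ends of $I$, $(\ref{eq_phi})$ follows.

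Thus $\phi_p$ is bounded. By $(\ref{eq_y0})$ and the planar $W^{2,r}$ estimate, $\nabla y$ is continuous. Then the coefficients of $(\ref{eq_y0})$ are continuous, and the $W^{2,r}$ estimates hold for all $r<\infty$.
\end{proof}

Let $\Gamma=Q\cap\partial\{h>0\}$. We split $\Gamma$ according to the sign of the continuous function $S$. On $\Gamma$, this function is the Ma-Trudinger-Wang curvature of $(\ref{eq_MA})$ in the direction of degeneracy, with the opposite sign.

\begin{lem}\label{lem_positive}
We have $\dim(\Gamma\cap\{S>0\})\leq1$.
\end{lem}
\begin{proof}
Let $z_0\in\Gamma\cap\{S>0\}$, and write $B_r=B_r(z_0)$. By $(\ref{eq_h0})$ there is $\lambda>0$ such that, for small $r$ and all $z_1\in B_r$, the function $h-\lambda|z-z_1|^2$ has no local maximum in $B_r\cap\{h>0\}$. Consequently, if $t\geq0$, $\mathcal O$ is a component of $B_r\cap\{h>t\}$, $z_1\in\mathcal O$ and $\bar B_\rho(z_1)\subset B_r$, then
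\begin{align}\label{eq_nondeg}
\sup_{\mathcal O\cap\partial B_\rho(z_1)}h\geq h(z_1)+\lambda\rho^2 .
\end{align}

After discarding an $\mathcal H^1$-null set of points $z_0$, the integral $(\ref{eq_key})$ over $B_r$ is $o(r)$. Fix a small $\theta>0$, and let $r$ be so small that this integral is at most $\theta^5r$. Call $t>0$ {\it good} if it is a regular value of $h$ and
\begin{align*}
\int_{\{h=t\}\cap B_r}\kappa^2\,d\mathcal H^1\leq\theta^2/r .
\end{align*}
By Sard's theorem and the coarea formula, the other positive values have total measure at most $\theta^3r^2$. On a good level, the tangent turns by at most $2\theta$ along an arc of length at most $3r$. So every component of a good level in $B_r$ is an arc with both ends on $\partial B_r$, and it lies within $C\theta r$ of its chord.

By $(\ref{eq_nondeg})$, $\sup_{B_{\theta r}}h\geq\lambda\theta^2r^2/4>\theta^3r^2$. So there are a good value $t$ and a component $\mathcal O$ of $B_r\cap\{h>t\}$ which meets $B_{\theta r}$. As $h(z_0)=0$, some boundary arc $\Lambda$ of $\mathcal O$ meets $B_{\theta r}$. It lies within $C\theta r$ of a diameter of $B_r$.

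We claim that no other boundary arc of $\mathcal O$ meets $B_{r/100}$. Suppose one does. It is nearly straight and disjoint from $\Lambda$, so it stays in the strip of half-width $r/20$ about that diameter. The set $\mathcal O$ lies between the two arcs, and hence in the strip. Let
\begin{align*}
m=\sup_{\mathcal O\cap B_{3r/4}}h,\qquad m'=\sup_{\mathcal O\cap B_{r/10}}h>t .
\end{align*}
Every $t'\in(t,m)$ is attained in $\mathcal O\cap B_{3r/4}$, as one sees by moving straight toward $z_0$ from a point where $h>t'$. If $t'$ is good, the level arc through such a point lies in $\mathcal O$. Being nearly straight, it runs along the whole strip and meets $B_{r/10}$. So $(m',m)$ contains no good value, and $m-m'\leq\theta^3r^2$. But $(\ref{eq_nondeg})$ gives $m-m'\geq\lambda r^2/4$. This contradiction proves the claim.

It follows that $\mathcal O$ contains one of the two components of $B_{r/100}\setminus\Lambda$. After renaming $\theta$ and $r$, we have shown the following for $\mathcal H^1$-almost every $z_0\in\Gamma\cap\{S>0\}$. For each $\theta>0$ and all small $r$, there is a unit vector $e$ with
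\begin{align}\label{eq_onesided}
\Gamma\cap B_r(z_0)\subset\{z\ |\ (z-z_0)\cdot e\leq\theta r\}.
\end{align}

Fix $\theta$, and let $E_j$ be the set of $z_0\in\Gamma$ at which $(\ref{eq_onesided})$ holds for all $r\leq1/j$. Suppose $F\subset E_j$ has diameter less than $r\leq1/j$. Each point of $F$ is then within $\theta r$ of the boundary of the convex hull of $F$, which has length at most $Cr$. So $F$ is a union of at most $C/\theta$ sets of diameter less than $\theta r$, with $C$ absolute. By iteration, $\dim E_j\leq\log(C/\theta)/\log(1/\theta)$. We take the union over $j$ and let $\theta\to0$.
\end{proof}

Let $J_\alpha$ now refer to the normalized function $U$. Put
\begin{align*}
Z_\alpha=\{z\in Q\ |\ h(z)=0,\ \pi(z)\notin J_\alpha\}.
\end{align*}
If $z\in Z_\alpha$, then every contact segment meeting $B_r(z)$ has length at most $C_zr^\alpha$. In particular, $Z_\alpha\subset\Gamma$.

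\begin{lem}\label{lem_zero}
We have $S\geq0$ on $Z_\alpha$, and $\dim\pi(Z_\alpha\cap\{S=0\})\leq1$.
\end{lem}
\begin{proof}
Suppose $z\in Z_\alpha$ and $S(z)<0$. The contact segments passing near $z$ are short, so they lie in $\{S<0\}$. By Lemma \ref{lem_phi}, on almost every line $\phi$ would be strictly convex on such a segment. This is impossible, since $\phi\geq0$ and $\phi$ vanishes at the ends. Hence $\phi=0$ near $z$. Then $(\ref{eq_h0})$ holds near $z$, and this contradicts the fact that $h$ has a minimum at $z$.

Let $E=Z_\alpha\cap\{S=0\}$. For a non-integer $\sigma>0$, write $f\in T^\sigma(z)$ if $f$ agrees with a polynomial up to $O(|\cdot-z|^\sigma)$ almost everywhere near $z$. Call a set {\it negligible} if it is covered by countably many Lipschitz curves. We use two facts.

(a) {\it If $\zeta\in T^\sigma(z)$ and $|\phi|+|\phi_p|=O(|\cdot-z|^\sigma)$, then $\zeta\in T^{\sigma+1}(z)$.} Indeed, $y\in W^{2,r}$ with $r>2$ solves the elliptic equation $(\ref{eq_y0})$, whose coefficients and inhomogeneous term are in $T^\sigma(z)$. Under these hypotheses the pointwise Schauder theorem of Calder\'on and Zygmund \cite{CZ} gives $\nabla y\in T^{\sigma+1}(z)$. Since $v_{ss}=\phi-H(\zeta)$, the gradient of the Lipschitz map $\mathbf j$ is in $T^\sigma(z)$. Integration along rays gives $\mathbf j\in T^{\sigma+1}(z)$.

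(b) {\it Suppose a continuous function $f$ vanishes on a set $F$, and $f\in T^\sigma(z)$ for all $z\in F$. Then $f=O(|\cdot-z|^\sigma)$ for all $z\in F$ outside a negligible set.} Indeed, at an exceptional point the expansion has a nonzero leading homogeneous term of degree less than $\sigma$. So $F$ misses a small two-sided open cone with vertex at that point. Such points form a negligible set, by \cite[Lemma 15.13]{Mattila}.

By Lemma \ref{lem_phi}, (a) applies with $\sigma=\alpha$ at every $z\in E$. So $\zeta\in T^{1+\alpha}(z)$. Since $h$ has a minimum at $z$, we have $\partial_p\nabla y(z)=\nabla h(z)=0$, and hence $\partial_p\zeta(z)=Y(\zeta(z))$. Let $S_j=-(Y^{j+2}R)(\zeta)$ for $j\geq0$. Then $S_0=0$ and $\partial_pS_j=S_{j+1}$ on $E$. By (b) and induction, all the $S_j$ vanish on $E$ outside a negligible set.

Suppose that $\zeta\in T^\sigma(z)$ on $E$ outside a negligible set. By (b), outside a further negligible set, $S_j=O(|\cdot-z|^\sigma)$ for every $j$. Let $I$ be a contact segment as in Lemma \ref{lem_phi}, passing through a point $z'\in B_r(z)$. Taylor's formula along the integral curve of $Y$, to an order $l\geq\sigma/\alpha$, gives
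\begin{align*}
\sup_I|S|\leq C\sum_{j<l}|S_j(z')|+C|I|^l\leq C_zr^\sigma .
\end{align*}
By $(\ref{eq_phi})$ and (a), $\zeta\in T^{\sigma+1}(z)$. So, outside a negligible set, $\zeta$ has expansions of all orders on $E$. We apply (b) to $h$. It follows that $E$ is the union of a negligible set and a set $E_\infty$ at whose points $h$ vanishes to infinite order.

Fix an integer $m$. Let $F_j$ be the set of $z\in E_\infty$ such that $B_{1/j}(z)\subset Q$ and $h\leq j|\cdot-z|^m$ on this disc. Cover $F_j$ by $Cr^{-2}$ coordinate squares of side $r$ which meet it. On each square, $0\leq y_p\leq Cr^m$. So its image under $\pi$ lies within $Cr^{m+1}$ of a Lipschitz graph over an interval of length $r$. Hence $\pi(F_j)$ is covered by $Cr^{-m-2}$ discs of radius $r^{m+1}$, and $\dim\pi(F_j)\leq(m+2)/(m+1)$. We take the union over $j$ and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_plane}]
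Let $x_0\in\Sigma(u)$ be a point of differentiability, and normalize there. The set $\pi(Q)$ is a neighborhood of $0$, and $U$ is smooth near $\pi(z)$ whenever $h(z)>0$. Therefore
\begin{align*}
\Sigma(U)\cap\pi(Q)\subset J_\alpha\cup\pi(Z_\alpha).
\end{align*}
Since $\pi$ is Lipschitz, Lemmas \ref{lem_Jalpha}, \ref{lem_positive} and \ref{lem_zero} show that this set has dimension at most $1+\alpha$. Countably many such neighborhoods cover the singular points of differentiability, and the other singular points lie in $J_\alpha$. Letting $\alpha\to0$ proves the theorem.
\end{proof}

\section{The singular set in the $\sigma_k$-Loewner-Nirenberg problem}\label{sec_LN}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The solution of \cite{GLN} is locally Lipschitz, and it is rotationally invariant by uniqueness. So it is enough to prove the second statement. By Corollary \ref{cor_cohom} we may assume $k\geq3$.

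The axis has dimension one, and its complement is conformal to $\mathbb H^2\times S^{n-2}$. We take this product as the background metric, and regard $u$ as a function on an open subset of $(\mathbb H^2,g_H)$. The Schouten tensor of the product is $-\frac12g_H+\frac12g_{S^{n-2}}$. Hence $W[u]$ has the eigenvalue
\begin{align*}
\mu=\tfrac12(|du|^2-1)
\end{align*}
with multiplicity $n-2$, and its block on $\mathbb H^2$ is $W_H=\nabla^2u-du\otimes du+(1+\mu)g_H$. Put $c_k=(n-k)/(k-1)$ and $\widetilde W=W_H+c_k\mu g_H$. Then
\begin{align*}
\sigma_k=\binom{n-2}{k-2}\mu^{k-2}\big(\det(g_H^{-1}\widetilde W)-c_k'\mu^2\big),
\end{align*}
where $c_k'=c_k^2-\binom{n-2}{k}/\binom{n-2}{k-2}\geq0$ by the log-concavity of the binomial coefficients.

Moreover, $W[u]\in\Gamma_k^+$ if and only if $\mu>0$, $\widetilde W>0$ and $\sigma_k>0$. Indeed, deleting an entry of a vector in $\Gamma_j^+$ gives a vector in $\Gamma_{j-1}^+$. Deleting both eigenvalues of $W_H$ shows that $\mu>0$, and deleting one shows that $\widetilde W>0$. Conversely, under these conditions we may increase $W_H$ until we reach the positive cone, keeping $\sigma_k>0$. So in local coordinates $(\ref{eq_sigmak})$ becomes $(\ref{eq_MA})$, with the additional requirement $\mu>0$, where
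\begin{align}
&\label{eq_A}A_{ij}(x,p)=-\Gamma_{ij}^lp_l-p_ip_j+\big(1+(1+c_k)\mu\big)(g_H)_{ij},\\
&B=\det(g_H)\Big(c_k'\mu^2+\binom{n-2}{k-2}^{-1}\psi e^{2ku}\mu^{2-k}\Big).\nonumber
\end{align}
As before, $u$ is locally semiconvex. By Alexandrov's theorem, locally and almost everywhere,
\begin{align}\label{eq_ae}
\mu>0,\qquad\widetilde W>0,\qquad\det\widetilde W\geq c/\mu .
\end{align}
Hence $\mu\geq0$ at all points of differentiability. Near such a point with $\mu>0$, the function $\mu$ has a positive lower bound on all subgradients. We may then modify $B$ for small $\mu$ and apply Theorem \ref{thm_plane}. The points with $\mu=0$ are handled by Lemma \ref{lem_degenerate} below. The points of non-differentiability are handled by Lemma \ref{lem_Jalpha}, whose proof uses only semiconvexity. Thus the singular set in $\mathbb H^2$ has dimension at most one, and its product with $S^{n-2}$ has dimension at most $n-1$.
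\end{proof}

\begin{lem}\label{lem_degenerate}
Let $k\geq3$, and let $Z\subset\mathbb H^2$ be the set of points at which $u$ is differentiable and $\mu=0$. Then $\dim Z\leq1$.
\end{lem}
\begin{proof}
We work in normal coordinates at a point of $Z$, with $Du(0)=e_1$. The function $U=u+|x|^2$ is uniformly convex near $0$. Let $w$ be its Legendre transform, considered on a small disc $\mathcal N$ about $e_1$. Put
\begin{align*}
x=Dw(q),\qquad p=q-2x\in\partial u(x),\qquad X=D^2w(q).
\end{align*}
We regard $\mu(x,p)$, $e=\mu_p=g_H^{-1}p$, $P=2I-A$ and $V=Pe$ as Lipschitz functions of $q$. On $\mathcal N$, $P$ is close to $\mathrm{diag}(2,1)$ and $V$ is close to $2e_1$. From $(\ref{eq_A})$ one checks that $\mu_x=Ae+(1-c_k)\mu p$. Since $\nabla_q\mu=X\mu_x+(I-2X)e$, we obtain
\begin{align}\label{eq_Vmu}
V\cdot\nabla_q\mu=T(e,e)+O(|\mu|),\qquad T=P-PXP .
\end{align}
In particular, if $\mathcal N$ is small,
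\begin{align}\label{eq_X11}
V\cdot\nabla_q\mu\geq\tfrac12\quad\text{a.e. on }\{X_{11}\leq\tfrac14\},
\end{align}
and this remains true after a small rotation of the coordinates.

{\it Step 1: a finite measure.} Let $0<\eps<\frac12$. We claim that the measure
\begin{align*}
d\nu=|\mu|^{\eps-1/2}\,|V\cdot\nabla_q\mu|\,dq\quad\text{on }\{\mu\neq0\}
\end{align*}
is locally finite in $\mathcal N$. Let $\ell(q)=\diam\partial u(x(q))$. At points near $x(q)$, all subgradients of $u$ lie within $\ell+o(1)$ of $p$. So the subsolution property gives $D^2U\geq P-(C\ell+o(1))I$ near $x(q)$, and hence $T\geq-C\ell I$. Also $T>0$ when $|X|$ is small. Thus
\begin{align*}
V\cdot\nabla_q\mu\geq-C\ell|X|-C|\mu| .
\end{align*}
The set $J$ where $u$ is not differentiable is countably $1$-rectifiable. For $\mathcal H^1$-almost every $x\in J$, the fiber $\partial U(x)$ is a segment. On it $\mu$ is a uniformly convex quadratic polynomial, so the integral of $|\mu|^{\eps-1/2}$ over it is at most $C$. The coarea formula \cite[3.2.22]{Federer} gives
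\begin{align*}
\int_{\mathcal N}|\mu|^{\eps-1/2}\ell|X|\,dq\leq C\int_{J\cap x(\mathcal N)}\diam\partial u(x)\,d\mathcal H^1(x)<\infty ,
\end{align*}
since the last integral is bounded by the jump part of $|D^2u|$. So the negative part of $V\cdot\nabla_q\mu$ contributes a finite amount to $\nu$. Let $F_j(0)=0$ and $F_j'(t)=\min\{j,|t|^{\eps-1/2}\}$. For a cut-off function $\chi$,
\begin{align*}
\int\chi F_j'(\mu)\,V\cdot\nabla_q\mu\,dq=-\int F_j(\mu)\dv(\chi V)\,dq\leq C .
\end{align*}
Letting $j\to\infty$ proves the claim. We shrink $\mathcal N$ so that $\nu(\mathcal N)<\infty$, and fix a disc $D$ about $0$ with $\partial U(D)\subset\mathcal N$. Both can be chosen independently of $\eps$.

Where $X>0$, the inequalities $(\ref{eq_ae})$ hold at $x(q)$, and $X^{-1}=\widetilde W+P$. There $0<T\leq P$ and $T=\widetilde WXP$. So $T(e,e)\geq c\det T\geq c\det X/\mu$. By $(\ref{eq_Vmu})$ and the area formula,
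\begin{align}\label{eq_integrable}
\int_D\mu^{\eps-3/2}\,dx<\infty .
\end{align}

{\it Step 2: choice of a line.} Suppose $\dim(Z\cap D)>1+d$ with $0<d<1$, and fix $\eps<d/4$. By Marstrand's slicing theorem (\cite{Marstrand}, \cite[Theorem 10.10]{Mattila}), in almost every direction a family of lines of positive measure meets the Borel set $Z\cap D$ in sets of dimension at least $d$. After a small rotation, we may take these lines to be $\{x_1=a\}$. For almost every $a$, the function $u$ is differentiable almost everywhere on the line in $D$, and $\mu^{\eps-3/2}$ is integrable there by $(\ref{eq_integrable})$. Also, for almost every $a$ there is a constant $C$ such that
\begin{align}\label{eq_strip}
\nu\big(\{q\ |\ |x_1(q)-a|\leq r\}\big)\leq Cr\quad\text{for all }r>0 .
\end{align}
We fix a line with all these properties. By the density theorem, it contains a set $F\subset Z\cap D$ of positive dimension such that
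\begin{align}\label{eq_interval}
\int_I\mu^{\eps-3/2}\,dx_2\leq|I|^{d/2}
\end{align}
for all sufficiently short intervals $I$ of the line that meet $F$.

On the line, $x_2$ is a Lipschitz function of $q_2=\partial_2U$. So the set $\partial_2U(F)\subset\R$ has positive dimension. Hence, for some $c_0>0$, it contains triples of arbitrarily small diameter whose mutual distances are at least $c_0$ times their diameter. Otherwise, for every $c_0$, each subset of small diameter $\rho$ would be covered by two intervals of length $c_0\rho$, and the dimension would be zero. We thus find consecutive points $x^1,x^2,x^3\in F$ such that $q^i=DU(x^i)$ satisfy
\begin{align*}
\rho:=q_2^3-q_2^1\ \text{ is arbitrarily small},\qquad q_2^2-q_2^1\geq c_0\rho,\qquad q_2^3-q_2^2\geq c_0\rho .
\end{align*}
Let $t=|x^3-x^1|\leq C\rho$, and let $\mu^0(q)=\mu(x^1,q-2x^1)$. This is a uniformly convex quadratic polynomial with $\partial_1\mu^0\geq\frac12$ on $\mathcal N$, and
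\begin{align}\label{eq_frozen}
|\mu(q)-\mu^0(q)|\leq C|x(q)-x^1| .
\end{align}
So $|\mu^0(q^i)|\leq Ct$, and $|q^3-q^1|\leq C\rho$.

{\it Step 3: an upper bound for $\mu$.} Let $x^*$ be a point of differentiability on the segment $[x^1,x^3]$, and let $q^*=DU(x^*)$. Let $\tau$ be the distance from $q^*$ to the point of $[q^1,q^3]$ with the same second coordinate. We claim that, for any fixed $c_1>0$,
\begin{align}\label{eq_triangle}
\tau\geq c_1\rho^2\quad\Longrightarrow\quad\tau^{3/2+\eps}\leq Ct .
\end{align}
Let $\triangle$ be the triangle $q^1q^3q^*$, shrunk by a factor $2$ about its barycenter. Its area is $\rho\tau/8$. Let $q\in\triangle$ and $x=x(q)$. For $i\in\{1,3,*\}$, the monotonicity of $Dw$ gives
\begin{align*}
(x-x^1)\cdot(q^i-q)\leq(x^i-x^1)\cdot(q^i-q)\leq t\rho .
\end{align*}
The barycentric coordinates of $q$ are at least $1/6$. Hence $|(x-x^1)\cdot(q^i-q^j)|\leq Ct\rho$ for $i,j\in\{1,3,*\}$. It follows that
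\begin{align*}
|x_1-a|\leq r:=Ct\rho/\tau,\qquad|x-x^1|\leq C(t+r).
\end{align*}
To prove $(\ref{eq_triangle})$ we may assume $\tau^{3/2}\geq Kt$, with $K$ a large constant. Then $t+r\leq C\tau/K$. By $(\ref{eq_frozen})$,
\begin{align*}
|\mu|\leq C(\tau+\rho^2+t+r)\leq C\tau\quad\text{on }\triangle .
\end{align*}
Integration of $X_{11}=\partial x_1/\partial q_1\geq0$ along horizontal segments gives $\int_\triangle X_{11}\leq2r\rho\leq C\rho\tau/K$. So $X_{11}\leq\frac14$ on at least half of $\triangle$. By $(\ref{eq_X11})$ and $(\ref{eq_strip})$,
\begin{align*}
c\rho\,\tau^{1/2+\eps}\leq\nu(\triangle)\leq Ct\rho/\tau ,
\end{align*}
which proves $(\ref{eq_triangle})$.

Let $\theta=(3/2+\eps)^{-1}<1$. First take $x^*=x^2$. The uniform convexity of $\mu^0$ gives $\tau\geq c\rho^2-Ct$. So either $\rho^2\leq Ct$, or $(\ref{eq_triangle})$ applies. In both cases $\rho^2\leq Ct^\theta$. Now take an arbitrary $x^*$. By $(\ref{eq_triangle})$, $\tau\leq C\max\{\rho^2,t^\theta\}\leq Ct^\theta$. Since $\mu^0\leq Ct$ on $[q^1,q^3]$, we get $\mu(q^*)\leq C(\tau+t)\leq Ct^\theta$. Thus $0<\mu\leq Ct^\theta$ almost everywhere on $[x^1,x^3]$, and $(\ref{eq_interval})$ gives
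\begin{align*}
t^{d/2}\geq c\,t^{1-\theta(3/2-\eps)}=c\,t^{2\eps\theta}.
\end{align*}
As $2\eps\theta<d/2$ and $t$ is arbitrarily small, this is a contradiction. So $\dim(Z\cap D)\leq1$, and countably many such discs cover $Z$.
\end{proof}

\end{document}
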